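\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Right-handed flows and flux]{An elementary proof that volume-preserving right-handed flows are conformally Reeb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prasad proved that a volume-preserving right-handed vector field on a rational homology three-sphere becomes a Reeb vector field after a change of speed. We give a short, elementary proof. It uses no Gauss linking form, no multiparameter ergodic theorem and no global surface of section. We count the crossings of orbits through a surface spanning a long loop, and we pass to the limit by pushing the loop into a finite graph.
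\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main results}
This note gives a new proof of the following theorem of Prasad \cite{Prasad22}.

\begin{thm}\label{thm:contact}
Let $M$ be a closed, oriented rational homology three-sphere with volume form $\Omega$, and let $X$ be a right-handed vector field preserving $\Omega$. Then $\omega = \Omega(X,-)$ is contact-type: it has a primitive $\lambda$ with $\lambda \wedge \omega > 0$.
\end{thm}

The statement in the title, also from \cite{Prasad22}, follows at once.

\begin{thm}\label{thm:reeb}
For $M$ and $X$ as in Theorem \ref{thm:contact}, there is a smooth function $f > 0$ such that $fX$ is the Reeb vector field of a contact form on $M$.
\end{thm}

Ghys \cite{Ghys09} calls a non-singular vector field right-handed when, roughly, any two of its orbits have positive asymptotic linking number. Like \cite{Prasad22}, we work with the precise definition of Florio--Hryniewicz \cite{FH21}, which is recalled in Section \ref{subsec:rightHanded}. Prasad combined Theorem \ref{thm:reeb} with results of Taubes \cite{Taubes07} and Ghys to obtain periodic orbits and global surfaces of section for all volume-preserving right-handed flows.

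The proof in \cite{Prasad22} shows that a primitive of $\omega$, evaluated on $X$, has positive integral against every invariant probability measure, and then applies a criterion of McDuff \cite{McDuff87}. We keep this reduction and replace the proof of positivity, where the work lies. Prasad obtains positivity from Vogel's linking form \cite{Vogel03}, a singular kernel built from the Green's operator of the Hodge Laplacian. He applies Tempelman's multiparameter ergodic theorem to this kernel and estimates its integral along the arcs that close up orbit segments. Measures on periodic orbits are handled separately, using Ghys' theorem that such orbits bound global surfaces of section. He also remarks that positivity would follow from the pointwise positive linking form of \cite{Ghys09}. That route depends on a linking pairing for invariant measures whose construction is only sketched in \cite{Ghys09}; see Marty \cite{Marty23}, who discusses the difficulty and constructs the pairing for transitive Anosov flows.

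The argument below needs none of these tools, and it treats periodic and non-periodic measures together. Apart from basic properties of linking numbers, it relies on Sard's theorem, the area formula, Poincar\'e recurrence, Birkhoff's theorem and the ergodic decomposition.

\subsection{Conventions and notation}
Throughout, $M$ is as in Theorem \ref{thm:contact} and $\Omega$ is a positive volume form, scaled to be a probability measure. The vector field $X$ is smooth and nowhere zero, and its flow $\phi^t$ preserves $\Omega$. The form $\omega = \Omega(X,-)$ is then closed and $\phi^t$-invariant. Since $H^2(M;\bR) = 0$, we may fix a one-form $\nu$ with $d\nu = \omega$. We write $\|\cdot\|_1$ for the norm of $L^1 = L^1(M,\Omega)$, and we fix an arbitrary Riemannian metric.

Chains are piecewise smooth and have real coefficients. Subdividing or reparametrizing a path does not change it as a chain, and reversing it changes its sign. Loops need not be embedded. Every $1$-cycle $c$ bounds a $2$-chain $\Sigma$, and for a $1$-cycle $c'$ disjoint from $c$, the number $\link(c,c')$ is the intersection number of $c'$ with $\Sigma$. A crossing is positive if the velocity of $c'$, followed by an oriented basis of $\Sigma$, is an oriented basis of $M$.

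A \emph{return sequence} for $x \in M$ is an increasing sequence $T_n \to \infty$ with $\phi^{T_n}(x) \to x$. When $\phi^T(x)$ is close to $x$, we write $k(T,x)$ for the loop made of $\phi^{[0,T]}(x)$ and the shortest geodesic from $\phi^T(x)$ back to $x$, which we call the \emph{closing arc}. We discard initial terms of return sequences so that these loops are defined.

\subsection{Outline of proof}
To each loop $K$ we attach a function $\Lambda_K \in L^1$, whose value at $q$ is the rate at which the orbit of $q$ links with $K$. Its mean is $\int_K \nu$. Let $K_n = k(S_n,p)$ be longer and longer closed-up pieces of a typical orbit of an ergodic measure $\mu$. The means of the functions $\Lambda_{K_n}/S_n$ tend to $\int \nu(X)\,d\mu$, and right-handedness forces any almost everywhere limit of these functions to be positive. It remains to rule out a loss of mass in the limit. This is done by the key Lemma \ref{lem:compact}, which shows that the sequence is relatively compact in $L^1$.

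\section{The linking function of a cycle}\label{sec:linkingFunction}

Right-handedness is not assumed in this section. The first lemma says that average linking is flux. This principle belongs to Arnold's theory of asymptotic linking \cite{Arnold86}. Close relatives are the Kotschick--Vogel formula for the linking of a vector field with a submanifold \cite{KV03} and the Action-Linking Lemma of Bechara Senior--Hryniewicz--Salom\~ao \cite{BHS21}. We need a version for arbitrary cycles, with an $L^1$ bound.

For a $2$-chain $\Sigma = \sum a_i\sigma_i$, with each $\sigma_i$ a smooth map from the triangle $\Delta$ to $M$, put $\int_\Sigma |\omega| = \sum |a_i| \int_\Delta |\sigma_i^*\omega|$.

\begin{lem}\label{lem:flux}
There is a linear map $c \mapsto \Lambda_c$ from $1$-cycles to $L^1$ with the following properties.
\begin{enumerate}
\item[(a)] Given $c$, for $\Omega$-almost every $q$ there is a return sequence $\{T_j\}$ such that the loops $k(T_j,q)$ are disjoint from $c$ and
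$$\Lambda_c(q) = \lim_{j \to \infty} \frac{1}{T_j}\link(c, k(T_j,q)).$$
\item[(b)] $\int_M \Lambda_c\,\Omega = \int_c \nu$.
\item[(c)] $\|\Lambda_c\|_1 \leq \int_\Sigma |\omega|$ whenever $\partial\Sigma = c$.
\end{enumerate}
\end{lem}

\begin{proof}
For a smooth map $\sigma: \Delta \to M$, consider
$$\Phi: [0,1] \times \Delta \to M, \qquad \Phi(t,z) = \phi^{-t}(\sigma(z)).$$
Invariance of $\Omega$ gives $\Phi^*\Omega = -dt \wedge \sigma^*\omega$. The points of $\Phi^{-1}(q)$ are the crossings of the segment $\phi^{[0,1]}(q)$ with $\sigma$. By Sard's theorem, almost every $q$ is a regular value of $\Phi$ outside the image of the boundary of $[0,1] \times \Delta$. For such $q$ the crossings are finite in number, interior and transverse, and the sign of each is the sign of $\sigma^*\omega$. Let $h_\sigma(q)$ be their signed count. The area formula gives
$$\int_M h_\sigma\,\Omega = \int_\Delta \sigma^*\omega, \qquad \|h_\sigma\|_1 \leq \int_\Delta |\sigma^*\omega|.$$

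Now choose $\Sigma = \sum a_i\sigma_i$ with $\partial\Sigma = c$, and set $h = \sum a_i h_{\sigma_i}$. By Birkhoff's theorem for the map $\phi^1$, the averages
$$\frac{1}{T}\sum_{m=0}^{T-1} h \circ \phi^m$$
converge almost everywhere and in $L^1$ as the integer $T$ tends to infinity. Call the limit $\Lambda_c$. Then $\int_M \Lambda_c\,\Omega = \int_\Sigma \omega = \int_c \nu$ and $\|\Lambda_c\|_1 \leq \|h\|_1 \leq \int_\Sigma |\omega|$.

For almost every $q$, no iterate $\phi^m(q)$ lies in the null sets excluded above, the orbit of $q$ misses $c$, and $q$ lies outside the compact set $\bigcup_i \sigma_i(\Delta)$. By Poincar\'e recurrence, almost every $q$ also has a return sequence of integers. Let $\{T_j\}$ be any such sequence. For large $j$ the closing arc of $k(T_j,q)$ is so close to $q$ that it misses $\Sigma$ and $c$ altogether. Hence
$$\link(c,k(T_j,q)) = \sum_{m=0}^{T_j-1} h(\phi^m(q)).$$
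This proves (a). It also shows that $\Lambda_c$ does not depend on $\Sigma$, so (b) and (c) hold as stated. Since $h$ is linear in $\Sigma$, the map $c \mapsto \Lambda_c$ is linear.
\end{proof}

The next lemma is the heart of the note. Its proof borrows, in the simplest case, the idea behind the Federer--Fleming deformation and compactness theorems \cite{FF60}.

\begin{lem}\label{lem:compact}
The set
$$\mathcal{F} = \{\Lambda_K/L \;|\; L \geq 1 \text{ and $K$ is a loop of length at most $L$}\}$$
is relatively compact in $L^1$.
\end{lem}

\begin{proof}
Let $\epsilon \in (0,1)$ be small compared with the injectivity radius. A loop $Q$ of length at most $6\epsilon$ bounds a disk of area $O(\epsilon^2)$, namely its cone in normal coordinates centered at one of its points. So Lemma \ref{lem:flux}(c) gives
\begin{equation}\label{eq:smallLoop}
\|\Lambda_Q\|_1 \leq C\epsilon^2,
\end{equation}
with $C$ independent of $Q$ and $\epsilon$.

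Choose a finite set $V \subset M$ such that every point of $M$ is within $\epsilon$ of $V$. Form a finite graph $G$ by joining any two points of $V$ at distance at most $3\epsilon$ by the shortest geodesic.

Let $K$ be a loop of length at most $L$, where $L \geq 1$. Cut $K$ at points $x_0, \dots, x_N = x_0$ into $N \leq 2L/\epsilon$ arcs of length at most $\epsilon$. Pick $v_i \in V$ within $\epsilon$ of $x_i$, with $v_N = v_0$. Consecutive points $v_i$ are equal or adjacent in $G$, so they define a loop $K'$ in $G$ with at most $N$ edges. Joining each $x_i$ to $v_i$ by the shortest geodesic writes $K - K'$ as a sum of $N$ quadrilaterals $x_{i-1}x_iv_iv_{i-1}$, each of length at most $6\epsilon$. By linearity and \eqref{eq:smallLoop},
$$\|\Lambda_K/L - \Lambda_{K'/L}\|_1 \leq NC\epsilon^2/L \leq 2C\epsilon.$$

Every edge of $G$ has coefficient at most $2/\epsilon$ in absolute value in the cycle $K'/L$. The cycles of $G$ obeying this bound form a compact subset of a finite-dimensional vector space, so their image under the linear map $\Lambda$ is compact. Thus, for every small $\epsilon$, the set $\mathcal{F}$ lies within $2C\epsilon$ of a compact subset of $L^1$. It is therefore totally bounded.
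\end{proof}

\section{Invariant measures link positively with the volume}

\subsection{Right-handed vector fields}\label{subsec:rightHanded}
We recall the definition from \cite[Section 2.2]{FH21}, in the form used in \cite{Prasad22}. Let $R \subset M \times M$ be the set of pairs of recurrent points lying on different orbits. For $(p,q) \in R$, set
$$\ell(p,q) = \inf\ \liminf_{n \to \infty} \frac{1}{S_nT_n}\link_-(k(S_n,p), k(T_n,q)),$$
where the infimum is over return sequences $\{S_n\}$ for $p$ and $\{T_n\}$ for $q$. Here $\link_-$ is computed by perturbing the two closing arcs to make the loops disjoint, and taking the lower limit of the linking numbers as the perturbations tend to zero in $C^1$. If the loops are already disjoint, then $\link_- = \link$. This is the only case we will meet.

For two ergodic invariant probability measures $\mu$ and $\eta$, either $(\mu \times \eta)(R) = 1$ or both are supported on the same periodic orbit. The vector field $X$ is \textbf{right-handed} if the following conditions hold for all such $\mu$ and $\eta$.

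\smallskip
\textbf{Condition 1:} In the first case, $\ell > 0$ holds $(\mu \times \eta)$-almost everywhere.

\textbf{Condition 2:} In the second case, the periodic orbit has positive transverse rotation number in a Seifert framing.
\smallskip

We first transfer Condition 1 from ergodic measures to the volume. Let $B$ be the set of pairs $(p,q) \in M \times M$ admitting return sequences $\{S_n\}$ and $\{T_n\}$ such that $k(S_n,p)$ and $k(T_n,q)$ are disjoint for all $n$ and
$$\liminf_{n \to \infty} \frac{1}{S_nT_n}\link(k(S_n,p), k(T_n,q)) \leq 0.$$

\begin{lem}\label{lem:null}
The set $B$ is Borel. If $X$ is right-handed and $\mu$ is an ergodic invariant probability measure, then $(\mu \times \Omega)(B) = 0$.
\end{lem}

\begin{proof}
A pair $(p,q)$ lies in $B$ exactly when, for every large integer $j$, there are $S,T > j$ such that the two closing arcs are shorter than $1/j$, the loops $k(S,p)$ and $k(T,q)$ are disjoint, and their linking number is less than $ST/j$. For fixed $j$, $S$ and $T$ this is an open condition on $(p,q)$. So $B$ is a countable intersection of open sets.

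On $B \cap R$ we have $\ell \leq 0$. By Condition 1, $(\mu \times \eta)(B) = 0$ for every ergodic $\eta$, unless $\mu$ and $\eta$ are supported on the same periodic orbit. Let $\Omega = \int \eta\,d\tau(\eta)$ be the ergodic decomposition of the volume. If $\mu$ is supported on a periodic orbit $\gamma$, then $\Omega(\gamma) = 0$ implies that $\eta(\gamma) = 0$ for $\tau$-almost every $\eta$. The exceptional measures $\eta$ therefore form a $\tau$-null set, and
\[
(\mu \times \Omega)(B) = \int (\mu \times \eta)(B)\,d\tau(\eta) = 0. \qedhere
\]
\end{proof}

\subsection{Positivity of $\Lk_\omega$}
Following \cite{Prasad22}, for an invariant probability measure $\mu$ we write
$$\Lk_\omega(\mu) = \int_M \nu(X)\,d\mu.$$

\begin{prop}\label{prop:positive}
If $X$ is right-handed, then $\Lk_\omega(\mu) > 0$ for every invariant probability measure $\mu$.
\end{prop}

\begin{proof}
By the ergodic decomposition we may assume that $\mu$ is ergodic. Poincar\'e recurrence, Birkhoff's theorem and Lemma \ref{lem:null} (with Fubini's theorem) provide a point $p$ such that
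\begin{itemize}
\item $p$ has a return sequence $\{S_n\}$,
\item the time average of $\nu(X)$ along the forward orbit of $p$ is $\Lk_\omega(\mu)$,
\item $(p,q) \notin B$ for $\Omega$-almost every $q$.
\end{itemize}
Put $K_n = k(S_n,p)$. The proof has two steps.

\textbf{Step 1:} We express $\Lk_\omega(\mu)$ as the mean of a function $F$. The length of $K_n$ is $O(S_n)$. By Lemma \ref{lem:compact}, after passing to a subsequence, $\Lambda_{K_n}/S_n$ converges in $L^1$ and almost everywhere to some $F \in L^1$. The lengths of the closing arcs tend to zero, so Lemma \ref{lem:flux}(b) gives
$$\int_M F\,\Omega = \lim_{n \to \infty} \frac{1}{S_n}\int_{K_n} \nu = \lim_{n \to \infty} \frac{1}{S_n}\int_0^{S_n} \nu(X)(\phi^t(p))\,dt = \Lk_\omega(\mu).$$

\textbf{Step 2:} We show that $F > 0$ almost everywhere, which completes the proof. Almost every $q$ has the following three properties: $\Lambda_{K_n}(q)/S_n \to F(q)$, the pair $(p,q)$ is not in $B$, and Lemma \ref{lem:flux}(a) holds at $q$ for all the loops $K_n$. Fix such a $q$. By the last property we can choose inductively an increasing sequence $T_n > n$ such that $\dist(\phi^{T_n}(q),q) < 1/n$, the loop $k(T_n,q)$ is disjoint from $K_n$, and
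$$\Big|\frac{1}{T_n}\link(K_n, k(T_n,q)) - \Lambda_{K_n}(q)\Big| \leq 1.$$
Dividing by $S_n$, we find that
$$\lim_{n \to \infty} \frac{1}{S_nT_n}\link(k(S_n,p), k(T_n,q)) = F(q).$$
Since $(p,q) \notin B$, this limit is positive.
\end{proof}

\begin{rem}
Condition 2 was never used. Theorems \ref{thm:contact} and \ref{thm:reeb} thus hold under Condition 1 alone.
\end{rem}

\begin{rem}
We have defined $\ell$ using one fixed metric, as in \cite{Prasad22}. In \cite{FH21} the metric is chosen so that orbits are geodesics near $p$ and $q$. To follow that convention, cut $M$ into finitely many Borel pieces, each contained in a convex open flow box, and close up orbit segments starting in a piece by straight segments in its box. The first paragraph of the proof of Lemma \ref{lem:null} then applies on each product of two pieces, and nothing else changes.
\end{rem}

\section{Proof of Theorems \ref{thm:contact} and \ref{thm:reeb}}

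At this point one could quote McDuff's criterion \cite[Theorem 5.2]{McDuff87}. The implication we need follows from a standard averaging argument, which we include.

\begin{proof}[Proof of Theorem \ref{thm:contact}]
For each integer $n \geq 1$, set
$$\nu_n = \frac{1}{n}\int_0^n (\phi^t)^*\nu\,dt.$$
The flow preserves $\omega$, so $d\nu_n = \omega$. We claim that $\nu_n(X) > 0$ everywhere for some $n$. If not, choose points $x_n$ with $\nu_n(X)(x_n) \leq 0$, and let $\mu_n$ be the push-forward of normalized Lebesgue measure on $[0,n]$ under $t \mapsto \phi^t(x_n)$. Then
$$\int_M \nu(X)\,d\mu_n = \nu_n(X)(x_n) \leq 0.$$
Any weak-$*$ limit point $\mu$ of the $\mu_n$ is an invariant probability measure with $\Lk_\omega(\mu) \leq 0$. This contradicts Proposition \ref{prop:positive}, and the claim follows.

Take $\lambda = \nu_n$ for such an $n$. Contracting the identity $\lambda \wedge \Omega = 0$ with $X$ gives $\lambda \wedge \omega = \lambda(X)\,\Omega > 0$.
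\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reeb}]
The form $\lambda$ just constructed is a contact form with $d\lambda = \omega$ and $\lambda(X) > 0$. For $f = 1/\lambda(X)$ we have $\lambda(fX) = 1$ and $d\lambda(fX,-) = f\,\Omega(X,X,-) = 0$. So $fX$ is the Reeb vector field of $\lambda$.
\end{proof}

\end{document}
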